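# Holomorphic exponentials for coherent Banach spaces, and the free exponential of a Banach space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give Girard's coherent Banach spaces an exponential made of bounded holomorphic functions, obtaining a model of full classical linear logic with no order structure and no change to the logic. We prove that this construction gives the free exponential of every finite-dimensional Banach space, every uniformly convex space, and every separable space after an arbitrarily small change of norm. We also reduce the free exponential of operator spaces to that of Banach spaces, and compute it for all real Banach spaces.

## 1. Introduction

Girard [G] proposed to interpret linear logic in dual pairs of complex Banach spaces, with exponentials given by bounded analytic functions on the open unit ball. The multiplicative and additive connectives work. The exponentials fail, because promotion sends the open ball to the unit sphere, where the next function is undefined. Girard therefore modified the logic. This is the problem from which Slavnov [S1] starts.

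### Previous results

Analytic exponentials on normed spaces have been obtained by adding an order and using positive power series. This was done for probabilistic coherence spaces and rigged sequence spaces [DE, S1], and for normed cones [S2]. The exponential is free for the first two [S1, CEPT] and for integrable cones [GTW]. Other analytic models, such as [KT], give up the norm, and the two additives then coincide.

In the category **Ban** of Banach spaces and contractions, with the projective tensor product, the free exponential exists by an adjoint functor theorem (Fox, Barr; see [LZ1]). Lindenhovius and Zamdzhiev proved the same for the category **OS** of operator spaces and complete contractions [LZ1, LZ2]. They remark that they know no other existence proof for **Ban**. The explicit exponential they give is $\ell^1$ of the unit ball, whose nonlinear morphisms are arbitrary functions. We know of no earlier description of the free exponential, even for $\mathbb C$.

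### New results

Spaces are complex unless stated otherwise. Write $B_X$ for the **closed** unit ball and $\mathbb D$ for the open unit disc. A *disc* in $B_X$ is a holomorphic map $\gamma:\mathbb D\to X$ with values in $B_X$. Define
$$H(X)=\{f:B_X\to\mathbb C \text{ bounded}: f\circ\gamma\text{ is holomorphic for every disc }\gamma\},$$
with the supremum norm. No continuity is required. Let $G(X)$ be the closed span of the evaluations $\delta_z$ in $H(X)^*$. This combines Mujica's linearization on open sets [Mu] with the Kriegl–Nel idea of testing holomorphy on curves [KN].

**Theorem A.** Girard's category **CBS** of coherent Banach spaces is a model of full propositional classical linear logic, with an exponential whose Kleisli morphisms are the holomorphic maps between closed unit balls (defined in §2). Likewise $G$ is an exponential on **Ban**, with
$$\Delta\delta_z=\delta_z\otimes\delta_z,\qquad \varepsilon\delta_z=1,\qquad d\,\delta_z=z .$$
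Moreover, $B_X$ is partitioned into *parts*, each a convex domain in an affine Banach space, and $G(X)^*=H(X)$ is the $\ell^\infty$-product of the algebras $H^\infty(P)$ over the parts $P$. The open ball is one of the parts.

Say that $G(X)$ is *free* if, for every commutative comonoid $C$ and morphism $T:C\to X$, there is a unique comonoid morphism $\Phi:C\to G(X)$ with $d\Phi=T$.

Say that $X$ has *property (R)* if some family $\Gamma\subseteq X^*$ separating the points of $X$ satisfies
$$z_n,w_n\in B_X,\quad \|z_n+w_n\|\to2\quad\Longrightarrow\quad \psi(z_n-w_n)\to0\ \text{ for all }\psi\in\Gamma .$$
Uniformly convex spaces have (R). If $X$ is separable, choose an injective contraction $S:X\to\ell^2$. By the parallelogram law, the norm $(\|z\|^2+\eta\|Sz\|^2)^{1/2}$ has (R) for every $\eta>0$.

**Theorem B.** If $X$ is finite-dimensional or has (R), then $G(X)$ is free in **Ban**. If $X$ is finite-dimensional or uniformly convex, then $G(X)$ is also free in **CBS**.

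**Theorem C.**

1. Every comonoid in **OS** is a maximal operator space. The free exponential of any operator space is the maximal quantization of the free exponential of its underlying Banach space.
2. Every commutative comonoid in real Banach spaces is $\ell^1(S)$ for a set $S$. The free exponential of any real Banach space $X$ is $\ell^1(B_X)$.

For example, the free exponential of $\mathbb C$ is
$$(L^1/H^1_0)\oplus_1\ell^1(\mathbb T),\qquad\text{with dual}\qquad H^\infty(\mathbb D)\oplus_\infty\ell^\infty(\mathbb T).$$
Theorems B and C compute the free exponential of every finite-dimensional operator space, hence of every finite-dimensional quantum type in [LZ2]. Theorem C(2) explains why the real model of [S1] needs more structure than a norm.

Theorems A and C hold for all objects. We do not prove freeness for every complex $X$. In particular, $\ell^1$ and $c_0$ with their usual norms are not covered by Theorem B.

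## 2. The model

A *coherent Banach space* is a Banach space $E$ with a closed subspace $E'\subseteq E^*$ that determines its norm. Morphisms are contractions $T:E\to F$ with $T^*F'\subseteq E'$. Negation exchanges $E$ and $E'$.

A bounded multilinear form on $E_1\times\dots\times E_k$ is *coherent* if fixing all arguments but the $i$-th always gives an element of $E_i'$. The space $(E_1\otimes\dots\otimes E_k)'$ consists of the coherent forms, with their usual norm. The space $E_1\otimes\dots\otimes E_k$ is the closed span of the elementary tensors in its dual.

The resulting category **CBS** is $*$-autonomous, with products $E\,\&\,F=(E\oplus_\infty F,\ E'\oplus_1F')$ [G]. It contains **Ban** as the full monoidal subcategory of objects with $E'=E^*$.

We use Dunford's criterion: a locally bounded Banach-valued map on $\mathbb D$ is holomorphic if its composites with a norming family of functionals are holomorphic.

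Let $H_c(E)$ consist of those $f\in H(E)$ with the following property. For every $z\in B_E$ and $\eta>0$ there is $\ell\in E'$ such that
$$|(f\circ\gamma)'(0)-\ell(\gamma'(0))|\le\eta\quad\text{for all discs with }\gamma(0)=z. \tag{1}$$
This subspace contains $E'$ and the constants, and it is closed because $|(f\circ\gamma)'(0)|\le\|f\|$. Define $!E$ to be the closed span of the evaluations in $H_c(E)^*$, with $(!E)'=H_c(E)$. This is a coherent Banach space.

Call $g:B_E\to B_F$ *holomorphic* if $\ell\circ g\in H_c(E)$ for all $\ell\in F'$.

### Proof of Theorem A

It suffices to give a cartesian category and an adjunction whose left adjoint, into **CBS**, is strong symmetric monoidal [Be, Me].

**The cartesian category.** A holomorphic map $g$ sends discs to discs, by Dunford's criterion. If $f\in H_c(F)$, then $f\circ g\in H_c(E)$: apply (1) to $f$ at $g(z)$ to obtain $\ell\in F'$, and then apply (1) to $\ell\circ g$ at $z$. Thus holomorphic maps form a category **Hol**. It has products $E\,\&\,F$ and terminal object $0$. Restriction to balls is a functor **CBS** $\to$ **Hol**.

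**The adjunction.** The map $\delta:B_E\to B_{!E}$ is holomorphic by definition. For holomorphic $g:B_E\to B_F$,
$$\Big\|\sum c_ig(z_i)\Big\|=\sup_{\ell\in B_{F'}}\Big|\sum c_i(\ell\circ g)(z_i)\Big|\le\Big\|\sum c_i\delta_{z_i}\Big\|.$$
So $g$ factors through a unique morphism $!E\to F$, and $!$ is left adjoint to restriction.

**Strong monoidality.** A bounded function $f$ on $B_E\times B_F$ lies in $H_c(E\,\&\,F)$ exactly when all its one-variable slices lie in $H_c$. Necessity follows by composition. For sufficiency, $f(\gamma_1(s),\gamma_2(t))$ is bounded and separately holomorphic, hence holomorphic. Its derivative along the diagonal is the sum of the two partial derivatives, which gives (1).

For such an $f$ and $v=\sum c_i\delta_{z_i}$, the function $\sum c_if(z_i,\cdot)$ lies in $H_c(F)$ and has norm at most $\|v\|\|f\|$. The same holds in the other variable. So $f$ extends to a coherent bilinear form on $!E\times{!F}$ of the same norm, and every coherent form arises this way. Hence
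$$!E\otimes{!F}\cong{!(E\,\&\,F)},\qquad\delta_z\otimes\delta_w\mapsto\delta_{(z,w)},\qquad\text{and}\qquad !0=\mathbb C .$$
Naturality and the coherence diagrams hold on evaluations, hence everywhere.

Omitting condition (1) gives the same proof for $G$ on **Ban**. If $\Lambda\in G(X)^*$, then $\Lambda\circ\delta\in H(X)$ by Dunford's criterion. So $G(X)^*=H(X)$, and on bounded sets weak\* convergence is pointwise convergence.

**The parts.** For $z\in B_X$, let $\|v\|_z$ be the least $c\in[0,\infty]$ such that
$$|\ell(v)|\le c\,(1-|\ell(z)|)\quad\text{for all }\ell\in B_{X^*}.$$
The vectors of finite norm form a Banach space $X_z$. Its unit ball is $\{v:z+\overline{\mathbb D}v\subseteq B_X\}$.

Put $z\sim w$ if $w-z\in X_z\cap X_w$. In that case $1-|\ell(z)|$ and $1-|\ell(w)|$ are comparable uniformly in $\ell$, so the two norms are equivalent. Hence $\sim$ is an equivalence relation, and its classes are the parts. The part $P$ of $z$ is open in $z+X_z$, because $\|w-z\|_z<1$ implies $w\sim z$. It is convex because $1-|\ell(\cdot)|$ is concave.

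If $\gamma$ is a disc with $\gamma(0)=z$, the Schwarz–Pick lemma for the functions $\ell\circ\gamma$ gives Harris's inequality [H]:
$$\|\gamma(\zeta)-z\|_z\le \frac{2|\zeta|}{1-|\zeta|}.$$
Exchanging $0$ and $\zeta$ by an automorphism of $\mathbb D$ shows that $\gamma(\zeta)\sim z$. By Dunford's criterion, $\gamma$ is holomorphic into $z+X_z$. So the discs in $B_X$ are exactly the holomorphic maps of $\mathbb D$ into single parts. A bounded function on a Banach domain is holomorphic exactly when it is holomorphic on discs. Therefore $H(X)=\prod_PH^\infty(P)$. ∎

The part of $0$ is the open ball. There, condition (1) says that $Df(z)\in E'$. Thus the bounded analytic functions of Girard's proposal form one factor of $H_c(E)$, and the other factors supply the missing boundary values.

If $X$ is strictly convex, which follows from (R), the remaining parts are single points. If $X$ is finite-dimensional or uniformly convex, then $X'=X^*$ by reflexivity, and each $X_z$ is finite-dimensional or equal to $X$. Condition (1) is then automatic, and $!X=G(X)$.

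## 3. The algebra of a comonoid

Fix a commutative comonoid $(C,\Delta,\varepsilon)$ in **CBS**, with iterated comultiplications $\Delta_k$. Comonoids in **Ban** are the case $C'=C^*$.

The space $A=C'$ is a commutative Banach algebra under $ab=(a\otimes b)\Delta$, with unit $1=\varepsilon$. *Pointwise* convergence in $A$ means convergence on each $y\in C$. Put $a\cdot y=(a\otimes\mathrm{id})\Delta y$. Then $(ab)(y)=b(a\cdot y)$, so multiplication is separately pointwise continuous. Approximating $\Delta y$ by finite tensors gives
$$(a_i)\text{ bounded},\ a_i\to0\text{ pointwise}\quad\Longrightarrow\quad\|a_i\cdot y\|\to0. \tag{2}$$

For a coherent $k$-linear form $F$ on $C$, write $\operatorname{diag}F=F\Delta_k\in A$. Its norm is at most $\|F\|$.

**Lemma 1.** Let $(F_i)$ be a bounded net of coherent $k$-linear forms on $C$.

(a) If $F_i\to0$ pointwise on $C^k$, then $\operatorname{diag}F_i\to0$ pointwise.

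(b) If $k=2$ and all slices $F_i(y,\cdot)$ and $F_i(\cdot,y)$ converge in norm, then $\operatorname{diag}F_i$ converges pointwise to an element of $A$.

*Proof.* Elementary tensors span a dense subspace, which proves (a). In (b) the limit $F$ is coherent, and (a) applies to $F_i-F$. ∎

Now fix a Banach space $X=(X,X^*)$ and a morphism $T:C\to X$. Write $B=B_X$, $H=H(X)$ and $G=G(X)$. A *polynomial* is a finite sum $p(z)=\sum_kM_k(z,\dots,z)$, with each $M_k$ bounded and $k$-linear. Define
$$\pi(p)=\sum_kM_k\,T^{\otimes k}\Delta_k\in A .$$
The comonoid laws show that $\pi$ is a well-defined unital homomorphism.

The next proof is the averaging argument of [MTT] and [S1], which turns out to need no positivity.

**Lemma 2.** $\|\pi(p)\|\le\sup_B|p|$.

*Proof.* For $n\ge\deg p$, define an $n$-linear form on $X\oplus_\infty\mathbb C$ by
$$L_n\big((z_1,s_1),\dots,(z_n,s_n)\big)=\sum_k\ \operatorname*{avg}_{\iota:[k]\hookrightarrow[n]}M_k(z_{\iota(1)},\dots,z_{\iota(k)})\prod_{j\notin\operatorname{im}\iota}s_j .$$
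The counit law and commutativity give $L_n(T,\varepsilon)^{\otimes n}\Delta_n=\pi(p)$. Hence $\|\pi(p)\|\le\|L_n\|$.

The unit ball of $X\oplus_\infty\mathbb C$ is the absolutely convex hull of $B\times\{1\}$, so $\|L_n\|$ can be computed with all $s_j=1$. Averaging over all maps $\iota$, instead of injections, would then give $p(\frac1n\sum z_j)$. The two averages differ by at most $\sum_kk^2\|M_k\|/n$. Let $n\to\infty$. ∎

The following is a version of Kaijser's theorem on injective Banach algebras [K].

**Lemma 3.** $\|a^2\|=\|a\|^2$ for all $a\in A$.

*Proof.* Let $\|a\|=1$. The form $\frac12(a\otimes\varepsilon+\varepsilon\otimes a)$ has diagonal $a$, so its norm is $1$. Hence there are $y_n\in B_C$ with $|a(y_n)|\to1$ and $|\varepsilon(y_n)|\to1$.

By Lemma 2 with $T=a$, there are measures $\mu_n$ on $\overline{\mathbb D}$ with $\|\mu_n\|\le1$ and $\int\zeta^k\,d\mu_n=a^k(y_n)$. A weak\* cluster point $\mu$ satisfies $|\int d\mu|=|\int\zeta\,d\mu|=1$. So $\mu$ is a unimodular multiple of a point mass on the circle, and $\limsup|a^2(y_n)|=1$. ∎

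In particular, idempotents of $A$ have norm at most $1$.

## 4. Extending the polynomial calculus

Call an idempotent $e\in A$ *good* if there is a linear contraction $\Phi:C\to G$ with
$$\Phi^*H\subseteq eA,\qquad \Phi^*p=e\pi(p)\ \text{ for all polynomials }p .$$
Our aim is to prove that $1$ is good. We will split off idempotents supported on faces of the ball, and show that what remains is supported in the interior.

**Lemma 4.** The sum of a family of pairwise orthogonal good idempotents $e_i$ converges pointwise to a good idempotent.

*Proof.* Let $a_i\in e_iA$ have norm at most $1$. For finite $J$, Lemma 3 gives
$$\Big\|\sum_{J}a_i\Big\|^{2^n}=\Big\|\sum_Ja_i^{2^n}\Big\|\le|J|,$$
so $\|\sum_Ja_i\|\le1$. Choosing phases, we obtain
$$\sum_i|a_i(y)|\le\|y\|. \tag{3}$$
The forms $\sum_Ja_i\otimes e_i$ are therefore bounded, and their slices converge absolutely. By Lemma 1(b), $\sum a_i\in A$. By separate continuity, $s=\sum e_i$ is idempotent and $\sum a_i\in sA$.

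If $\Phi_i$ witnesses that $e_i$ is good, apply (3) to $a_i=\Phi_i^*f_i$, for arbitrary $f_i\in B_H$. This gives $\sum\|\Phi_iy\|\le\|y\|$. Thus $\sum\Phi_i$ witnesses that $s$ is good. ∎

For closed convex $K\subseteq B$, let $\mathcal A(K)$ be the uniform closure of the polynomials on $K$. Call $(e,K)$ *admissible* if $e$ is idempotent and $\|e\pi(p)\|\le\sup_K|p|$ for all $p$. By Lemma 2, $(1,B)$ is admissible.

Given an admissible pair, write $\rho:\mathcal A(K)\to eA$ for the extension of $e\pi$, and put $\hat y(h)=\rho(h)(y)$.

A polynomial $P$ on $X^k$ defines a coherent $k$-linear form $[P]$ on $C$: in each multihomogeneous term, replace $z_j^{\otimes m}$ by $T^{\otimes m}\Delta_m(e\cdot y_j)$. Then
$$[P](y_1,\dots,y_k)=(\hat y_1\otimes\dots\otimes\hat y_k)(P),\qquad \operatorname{diag}[P]=\rho\big(P(z,\dots,z)\big). \tag{4}$$
In the first formula the functionals are applied to the variables one after another, in any order. The second follows from the comonoid laws. The first gives $\|[P]\|\le\sup_{K^k}|P|$, so $[P]$ and (4) extend to $P\in\mathcal A(K^k)$.

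**Lemma 5.** Let $(e,K)$ be admissible. Let $\varphi$ be a continuous complex affine function with $\operatorname{Re}\varphi\ge0$ on $K$, and put $u=(1+\varphi)^{-1}$. Then $\rho(u^n)$ converges pointwise to an idempotent $e_\varphi\in eA$.

*Proof.* Let $D$ be the closure of $\varphi(K)$, a compact convex subset of the closed right half-plane. For $y\in C$, choose a measure $\nu_y$ on $D$, of norm at most $\|y\|$, representing $q\mapsto\hat y(q\circ\varphi)$ on polynomials. Both $(1+\zeta)^{-1}$ and $\sqrt\zeta$ are uniform limits of polynomials on $D$. Hence $\rho(u^n)(y)\to\nu_y\{0\}=:e_\varphi(y)$.

To see that $e_\varphi\in A$, consider
$$k_n(\zeta,\zeta')=\frac{4\sqrt\zeta\sqrt{\zeta'}}{(\sqrt\zeta+\sqrt{\zeta'}+1/n)^2}.$$
These functions are uniform limits of polynomials on $D^2$. They are bounded by $2$, because the square roots have arguments in $[-\pi/4,\pi/4]$. For fixed $\zeta'$ they converge uniformly in $\zeta$.

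By dominated convergence, the slices of the forms $[k_n(\varphi(z),\varphi(z'))]$ converge in norm. Their diagonals converge at $y$ to $\nu_y(D\setminus\{0\})=(e-e_\varphi)(y)$. Lemma 1(b) gives $e_\varphi\in A$.

Finally, $\rho(u^m)e_\varphi=e_\varphi$ for all $m\ge0$, so $e_\varphi$ is an idempotent in $eA$. ∎

**Reduction.** Fix $K$ and a family of such functions $\varphi$. Suppose that the $e_\varphi$ are good for every admissible $(e,K)$. To prove that every such $e$ is good, *we may assume that all $e_\varphi$ vanish*.

Indeed, take a maximal orthogonal family of nonzero good idempotents in $eA$, and let $s$ be its sum. The pair $(e-s,K)$ is admissible, and its idempotents $(e-s)_\varphi$ vanish by maximality. If $e-s$ is good, so is $e$, by Lemma 4.

For the next lemma, assume one of the following.

- $K=B$, the set $\Omega$ is the open ball, and $z_0=0$.
- $X$ is finite-dimensional, $K$ has nonempty interior $\Omega$ in its complex affine span, and $z_0\in\Omega$.

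Put $\lambda_r(z)=z_0+r(z-z_0)$. Call a sequence in $\mathcal A(K)$ *escaping* if it is bounded and tends to $0$ uniformly on each $\lambda_rK$ with $r<1$. The hypothesis below is modelled on the definition of a Henkin measure.

**Lemma 6.** If $(e,K)$ is admissible and $\rho(p_n)\to0$ pointwise for every escaping sequence $(p_n)$, then $e$ is good.

*Proof.* If $\|h_n\|\le1$ and $t_n\to1$, then $h_n-h_n\circ\lambda_{t_n}$ is escaping, by Cauchy's estimates. Thus
$$\kappa_y(t):=\sup\{|\hat y(h-h\circ\lambda_t)|:h\in\mathcal A(K),\ \|h\|\le1\}\longrightarrow0\quad\text{as }t\to1 .$$

For $f\in H$ and $r<1$, the function $f_r=f\circ\lambda_r$ belongs to $\mathcal A(K)$. This follows from the Taylor series for the ball, and from the Oka–Weil theorem in finite dimension. Define $\Phi_ry\in H^*$ by $f\mapsto\hat y(f_r)$.

We claim that $\Phi_ry\in G$. In finite dimension it is a Bochner integral of $z\mapsto\delta_{\lambda_rz}$ against a measure on $K$. For the ball, let $M_k(f)$ be the symmetric $k$-linear Taylor coefficient of $f$ at $0$. By Cauchy's formula, $f\mapsto M_k(f)(x_1,\dots,x_k)$ belongs to $G$ and depends boundedly and multilinearly on the $x_j$. Now
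$$\hat y(f_r)=\sum_kr^k\big\langle M_k(f),\,T^{\otimes k}\Delta_k(e\cdot y)\big\rangle ,$$
and these tensors lie in the projective tensor powers of $X$. So the $k$-th term defines an element of $G$, of norm at most $r^k\|y\|$. This proves the claim.

For $r<s$ we have $\|\Phi_ry-\Phi_sy\|\le\kappa_y(r/s)$. Hence $\Phi y=\lim_{r\to1}\Phi_ry$ defines a contraction $C\to G$ with $\Phi^*p=\rho(p)$.

It remains to show that $\Phi^*f\in eA$. Put $P_r(z,z')=f_r(\frac{z+z'}2)$. The slice $[P_r](\cdot,y)$ equals $\rho(q_r)$, where $q_r(z)=\hat y(P_r(z,\cdot))$. The function $q_r$ is uniformly within $\|f\|\kappa_y(t)$ of $z\mapsto\hat y(P_r(z,\lambda_t\,\cdot))$. For fixed $t$, the latter converges uniformly as $r\to1$, because $\frac12(z+\lambda_tz')\in\lambda_{(1+t)/2}K$.

So the slices converge in norm. By Lemma 1(b), $\Phi^*f=\lim\operatorname{diag}[P_r]$ belongs to $A$, and hence to $eA$. ∎

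## 5. Finite-dimensional spaces

**Proposition 7.** If $X$ is finite-dimensional and $(e,K)$ is admissible, then $e$ is good.

*Proof.* Induct on the dimension $m$ of the complex affine span $L$ of $K$. If $K$ is empty, then $e=0$. If $K=\{z\}$, take $\Phi y=e(y)\delta_z$.

Let $m\ge1$. Call a complex affine function $\varphi$ *supporting* if it is nonconstant on $L$ and $\operatorname{Re}\varphi\ge0$ on $K$. Put $K_\varphi=K\cap\{\varphi=0\}$. By compactness,
$$\|e_\varphi\pi(p)\|\le\lim_n\sup_K|pu^n|=\sup_{K_\varphi}|p| .$$
So $e_\varphi$ is good by induction. By the Reduction, assume that every $e_\varphi$ is zero.

For $y\in C$, choose a measure $\mu_y$ on $K$ of minimal norm representing $\hat y$. For $h\in\mathcal A(K)$,
$$\int_{K_\varphi}h\,d\mu_y=\lim_n\hat y(hu^n)=(\rho(h)e_\varphi)(y)=0 .$$
Deleting the mass on $K_\varphi$ therefore leaves a representing measure. By minimality,
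$$|\mu_y|(K_\varphi)=0\quad\text{for every supporting }\varphi. \tag{5}$$

**Case 1: $K$ has empty interior in $L$.** Some nonconstant affine $\varphi$ is then purely imaginary on $K$. Every $\varphi-it$ with $t$ real is supporting, so by (5) all level sets of $\varphi$ are $|\mu_y|$-null. The functions
$$P_n(z,z')=\exp\big(n(\varphi(z)-\varphi(z'))^2\big)$$
are bounded by $1$ on $K^2$ and tend to $0$ almost everywhere for each $|\mu_y|\times|\mu_{y'}|$. They equal $1$ on the diagonal. By (4) and Lemma 1(a), $e=0$.

**Case 2: $K$ has nonempty interior $\Omega$ in $L$.** Let $(p_n)$ be escaping. Put $k=2m+2$, and let $\Sigma=\{t\in(0,1)^k:\sum t_j=1\}$ carry normalized Lebesgue measure. Define
$$P_n(z_1,\dots,z_k)=\int_\Sigma p_n\Big(\sum_jt_jz_j\Big)\,dt .$$
Then $P_n\in\mathcal A(K^k)$ and $\operatorname{diag}[P_n]=\rho(p_n)$. Fix $y_1,\dots,y_k$ and put $\mu=\sum|\mu_{y_j}|$. By (4), Lemma 1(a) and Lemma 6, it suffices to prove that $P_n\to0$ almost everywhere for $\mu^k$. We do this in two steps.

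*Step 1: for almost every tuple, its complex affine span $S$ meets $\Omega$.*

The real dimension of $L$ is $2m$. So some $z_j$ lies in the real affine span $R$ of $z_1,\dots,z_{j-1}$. By Fubini's theorem, the tuples for which this happens with $\mu(R)=0$ form a null set. Hence $\mu(S)>0$ almost everywhere.

If $S$ missed $\Omega$, separation would give a complex affine $\varphi$ with $\operatorname{Re}\varphi>0$ on $\Omega$ and $\operatorname{Re}\varphi=0$ on $S$. Since $S$ is complex affine, $\varphi$ is an imaginary constant on $S$, which we may subtract. Then $S\cap K\subseteq K_\varphi$, and (5) gives $\mu(S)=0$. This proves Step 1.

*Step 2: if $S$ meets $\Omega$, then $P_n(z_1,\dots,z_k)\to0$.*

Write $z(t)=\sum t_jz_j$ for $t\in\mathbb C^k$. Choose $c\in\mathbb C^k$ with $\sum c_j=1$ and $z(c)\in\Omega$. Put $v=\operatorname{Im}c$, so that $\sum v_j=0$. For $t\in\Sigma$ and small $\eta>0$, locally uniformly in $t$,
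$$t+i\eta v=\eta c+(1-\eta)t',\qquad t'=\frac{t-\eta\operatorname{Re}c}{1-\eta}\in\Sigma .$$
Therefore $z(t+i\eta v)\in\Omega$. If $v=0$, then $p_n(z(t))\to0$ on $\Sigma$, and we are done.

Otherwise, apply Cauchy's theorem to $\zeta\mapsto p_n(z(t+\zeta v))$ on a small upper half-disc. These functions are uniformly bounded and tend to $0$ on the open semicircle. So their integrals along the diameter tend to $0$.

By subdivision and boundedness, the integral of $p_n(z(\cdot))$ along each chord of $\Sigma$ parallel to $v$ tends to $0$. Fubini's theorem and dominated convergence complete Step 2. ∎

## 6. Spaces with property (R)

**Lemma 8.** Let $\Gamma\subseteq X^*$ separate points, and let $0\ne b\in A$ satisfy $\pi(\psi)b\in\mathbb Cb$ for all $\psi\in\Gamma$. Then there is $w\in B$ with $\pi(h)b=h(w)b$ for all $h\in\mathcal A(B)$.

*Proof.* Choose $y_0$ with $b(y_0)=1$ and put $w=T(b\cdot y_0)$. We have $\psi(T(b\cdot y))=(\pi(\psi)b)(y)$. Since $\Gamma$ separates points, it follows that $T(b\cdot y)=b(y)w$. In other words, $(b\otimes T)\Delta=b(\cdot)\,w$.

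By coassociativity, we can replace the factors $T$ in $(b\otimes T^{\otimes k})\Delta_{k+1}$ by $w$, one at a time. This gives $\pi(p)b=p(w)b$ for all polynomials. Linear polynomials show that $\|w\|\le1$, and the identity extends to uniform limits. ∎

**Proposition 9.** The idempotent $1$ is good in each of the following cases.

(i) $X$ has (R) and $A=C^*$.

(ii) $X$ is uniformly convex.

*Proof.* In both cases $X$ has (R). Let $(e,B)$ be admissible. For each unit vector $w$, choose $\ell_w\in B_{X^*}$ with $\ell_w(w)=1$. Write $u_w$ and $e_w$ for the objects of Lemma 5 with $\varphi=1-\ell_w$.

If $z_n\in B$ and $\ell_w(z_n)\to1$, then $\|z_n+w\|\to2$. So (R) gives $\sup_B|(\psi-\psi(w))u_w^n|\to0$ for $\psi\in\Gamma$. Hence $\pi(\psi)e_w=\psi(w)e_w$. By Lemma 8, the map $y\mapsto e_w(y)\delta_w$ shows that $e_w$ is good. By the Reduction, assume that every $e_w$ is zero.

Let $(p_n)$ be escaping, with $\|p_n\|\le1$, and put $P_n(z,z')=p_n(\frac{z+z'}2)$. By (4),
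$$|[P_n](y,y')|\le\|y'\|\,\sup_{w\in B}|\hat y(P_n(\cdot,w))| .$$
By Lemmas 1(a) and 6, it suffices to show that this supremum tends to $0$ for every $y$.

Suppose it does not. After passing to a subsequence, there are $w_n\in B$ and $\theta>0$ such that $q_n=P_n(\cdot,w_n)$ satisfies $|\hat y(q_n)|\ge\theta$. Since $(p_n)$ is escaping, along any subsequence
$$z_n\in B,\quad\inf_n|q_n(z_n)|>0\quad\Longrightarrow\quad\|z_n+w_n\|\to2. \tag{6}$$

*Case (i).* Let $b$ be the weak\* limit of $\rho(q_n)$ along a free ultrafilter. Then $b\in eA$ and $b(y)\ne0$. By (6) and (R),
$$\sup_B|(\psi-\psi(w_n))q_n|\to0\qquad(\psi\in\Gamma).$$
So $\pi(\psi)b\in\mathbb Cb$, and Lemma 8 supplies a point $w\in B$.

If $\|w\|=1$, then $b=\rho(u_w^m)b\to e_wb=0$, a contradiction. If $\|w\|<1$, then $q_n(w)\to0$ by (6). Therefore
$$b^2=\lim\rho(q_n)b=\lim q_n(w)\,b=0,$$
which contradicts Lemma 3.

*Case (ii).* By (6) and uniform convexity, $\|w_n\|\to1$, and for each $\eta>0$ the functions $q_n$ tend uniformly to $0$ outside the balls of radius $\eta$ about $w_n$. Pass to a subsequence along which $(w_n)$ is either uniformly separated or convergent.

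If it is separated, any $N$ of the $q_n$ with sufficiently large indices have sum of norm at most $2$, for all choices of unimodular coefficients. Then $N\theta\le2\|y\|$ for every $N$, which is impossible.

If $w_n\to w$, then $\|q_n(1-u_w^m)\|\to0$ for each fixed $m$. Thus
$$\theta\le\limsup_n|\hat y(q_nu_w^m)|\le\|\rho(u_w^m)\cdot y\|.$$
The right side tends to $0$ as $m\to\infty$, by (2) and $e_w=0$. This is again a contradiction. ∎

## 7. Proof of Theorem B

**Lemma 10.** If $X$ is finite-dimensional or strictly convex, then polynomials are weak\* dense in $H(X)$ and in $H(X\,\&\,X)$.

*Proof.* Let $\mathcal P$ be their weak\* closure in $H$. Multiplication by $f\in H$ is the adjoint of $\delta_z\mapsto f(z)\delta_z$, so $\mathcal P$ is an algebra. Call $S\subseteq B$ *resolved* if $1_SH\subseteq\mathcal P$. Finite unions of resolved sets are resolved. So are arbitrary unions, by bounded pointwise convergence. We must show that $B$ is resolved.

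In finite dimension, we show by induction on dimension that every compact convex $K\subseteq B$ with $1_K\in\mathcal P$ is resolved. This is clear for points. For supporting $\varphi$, we have $1_{K_\varphi}=\lim1_Ku^n\in\mathcal P$, so $K_\varphi$ is resolved. The union of the $K_\varphi$ is $K\setminus\Omega$, where $\Omega$ is the possibly empty interior of $K$ in its complex affine span. Thus $K\setminus\Omega$ is resolved and $1_\Omega\in\mathcal P$. If $\Omega$ is nonempty, then $1_\Omega f=\lim_{r\to1}1_\Omega f_r\in\mathcal P$. So $K$ is resolved. This argument also covers $X\,\&\,X$.

If $X$ is strictly convex, then $u_w^n\to1_{\{w\}}$ for each unit vector $w$. So the sphere is resolved, and dilation resolves the open ball as before. For parts $P,Q$ of $B$, pulling back along the projections puts $1_{P\times Q}$ in the weak\* closure of the polynomials on $X\,\&\,X$. Each $P\times Q$ is a point or an affine copy of an open unit ball, so dilation resolves it. These sets cover $B\times B$. ∎

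Let $X$ and $C$ be as in Theorem B. By Propositions 7 and 9, there is a morphism $\Phi:C\to G$ with $\Phi^*p=\pi(p)$ for every polynomial. Constant and linear polynomials give $\varepsilon\Phi=\varepsilon$ and $d\Phi=T$.

For a polynomial $P$ on $X\times X$, formula (4) with $e=1$ gives $\langle\Phi y\otimes\Phi y',P\rangle=[P](y,y')$. Hence
$$\langle(\Phi\otimes\Phi)\Delta y,P\rangle=\pi\big(P(z,z)\big)(y)=\langle\Delta\Phi y,P\rangle .$$
Since $G\otimes G=G(X\,\&\,X)$, Lemma 10 shows that $\Phi$ is a comonoid morphism.

Conversely, any comonoid morphism $\Psi$ with $d\Psi=T$ satisfies $d^{\otimes k}\Delta_k\Psi=T^{\otimes k}\Delta_k$ for all $k$. So $\Psi^*p=\pi(p)$, and $\Psi=\Phi$ by Lemma 10. (This last step parallels [GTW, Lemma 28].) ∎

**Remark.** The limit formula of [MTT], which gives the free exponential in [S1], fails in **Ban**. For $X=\mathbb C$, the proof of Lemma 2 identifies that limit with the dual of the disc algebra. By the F. and M. Riesz theorem, this is the $\ell^1$-sum of $L^1/H^1_0$ and the singular measures on $\mathbb T$. The free exponential retains only the atomic singular measures.

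## 8. Proof of Theorem C

**Operator spaces.** We use three standard facts [BL, Chapter 1].

- The minimal tensor product of duals embeds completely isometrically in the dual of the operator projective tensor product.
- $(\max E)^*=\min(E^*)$.
- $\max E\,\widehat\otimes\,\max F=\max(E\otimes_\pi F)$.

The conclusion below is closely related to Blecher's characterization of uniform algebras [Bl].

Let $C$ be a comonoid in **OS**. Embed $A=C^*$ completely isometrically in $B(\mathsf H)$, and let $a\in M_n(A)$. By the counit law, $\Delta_N^*$ sends
$$a_N=\frac1N\sum_{j=1}^N\varepsilon^{\otimes(j-1)}\otimes a\otimes\varepsilon^{\otimes(N-j)}$$
to $a$, entry by entry. So $\|a\|\le\|a_N\|_{\min}$.

Let $U$ be a unitary on $\mathsf H\oplus\mathsf H$ whose upper left corner is the contraction $\varepsilon$. Put $b=U^*(a\oplus0)$, again entrywise, and define
$$S_N(x)=\frac1N\sum_{j=1}^N1^{\otimes(j-1)}\otimes x\otimes1^{\otimes(N-j)} .$$
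Then $a_N$ is a compression of $U^{\otimes N}S_N(b)$.

Since $[S_N(x),S_N(x')]=S_N([x,x'])/N$, the maps $S_N$ induce a $*$-preserving contraction $S$ into a *commutative* C\*-subalgebra of bounded sequences modulo null sequences. Commutative C\*-algebras are minimal operator spaces. Therefore
$$\|a\|\le\|S(b)\|=\sup_{\xi,\eta}\|S(\eta^*b\xi)\|\le\sup_{\xi,\eta}\|\eta^*a\xi\|,$$
where $\xi,\eta$ range over unit vectors of $\mathbb C^n$. So $A$ is minimal and $C$ is maximal.

By the third fact, the comonoids in **OS** are exactly the maximal quantizations of comonoids in **Ban**. Complete contractions out of a maximal space are just contractions. The two universal properties therefore coincide, which proves (1).

**Real spaces.** Formula (2) and Lemmas 2 and 3 hold over $\mathbb R$, with the same proofs. So the norm of $A=C^*$ is its spectral radius.

Let $\|a\|\le1$ and let $\chi$ be a complex character of $A$. Lemma 2 gives $|q(\chi(a))|\le\sup_{[-1,1]}|q|$ for all real polynomials $q$. Chebyshev polynomials then force $\chi(a)\in[-1,1]$. By Stone–Weierstrass, $A$ is the algebra of real continuous functions on a compact space.

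Since $A$ is a dual space, the Dixmier–Grothendieck theorem gives $A=L^\infty(\mu)$ and $C=L^1(\mu)$. A nonatomic part of $\mu$ would carry Rademacher functions $r_n\to0$ weak\*, with $r_n^2$ a fixed nonzero idempotent. But (2) gives $r_n^2(y)=r_n(r_n\cdot y)\to0$. Hence $C=\ell^1(S)$, with $\Delta\delta_s=\delta_s\otimes\delta_s$.

Comonoid morphisms between such spaces correspond to maps of sets. Contractions $\ell^1(S)\to X$ correspond to maps $S\to B_X$. So $\ell^1(B_X)$ is free, which proves (2). ∎

## References

[Be] P. N. Benton, A mixed linear and non-linear logic: proofs, terms and models, CSL 1994.

[Bl] D. P. Blecher, Commutativity in operator algebras, *Proc. Amer. Math. Soc.* 109 (1990), 709–715.

[BL] D. P. Blecher, C. Le Merdy, *Operator Algebras and Their Modules*, Oxford University Press, 2004.

[CEPT] R. Crubillé, T. Ehrhard, M. Pagani, C. Tasson, The free exponential modality of probabilistic coherence spaces, FoSSaCS 2017.

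[DE] V. Danos, T. Ehrhard, Probabilistic coherence spaces as a model of higher-order probabilistic computation, *Inform. and Comput.* 209 (2011), 966–991.

[G] J.-Y. Girard, Coherent Banach spaces: a continuous denotational semantics, *Theoret. Comput. Sci.* 227 (1999), 275–297.

[GTW] G. Geoffroy, C. Tasson, A. Walch, Characterization of free exponential by finitary approximants, arXiv:2612.05559.

[H] L. A. Harris, Schwarz's lemma in normed linear spaces, *Proc. Nat. Acad. Sci. USA* 62 (1969).

[K] S. Kaijser, Some remarks on injective Banach algebras, in *Spaces of Analytic Functions*, Lecture Notes in Math. 512, 1976.

[KN] A. Kriegl, L. D. Nel, A convenient setting for holomorphy, *Cahiers Topologie Géom. Différentielle Catég.* 26 (1985).

[KT] M. Kerjean, C. Tasson, Mackey-complete spaces and power series, arXiv:1507.03262.

[LZ1] B. Lindenhovius, V. Zamdzhiev, The category of operator spaces and complete contractions, arXiv:2412.20999.

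[LZ2] B. Lindenhovius, V. Zamdzhiev, Operator spaces, linear logic and the Heisenberg–Schrödinger duality of quantum theory, arXiv:2505.06069.

[Me] P.-A. Melliès, Categorical semantics of linear logic, *Panoramas et Synthèses* 27 (2009).

[MTT] P.-A. Melliès, N. Tabareau, C. Tasson, An explicit formula for the free exponential modality of linear logic, ICALP 2009.

[Mu] J. Mujica, Linearization of bounded holomorphic mappings on Banach spaces, *Trans. Amer. Math. Soc.* 324 (1991).

[S1] S. Slavnov, On Banach spaces of sequences and free linear logic exponential modality, arXiv:1509.03853.

[S2] S. Slavnov, Linear logic in normed cones: probabilistic coherence spaces and beyond, arXiv:1803.06005.
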